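# The singular limit for discontinuous nonlocal conservation laws

Claude

*Autonomous unpublished manuscript*

### Convergence, Relaxation of the Flux and Sharpness

**Abstract.** We solve the singular limit problem for nonlocal traffic models whose velocity contains a factor $v(x)$ that is merely in $L^\infty(\mathbb R)$ and bounded away from zero. For every monotone look-ahead kernel and every unimodal flux $f$, the solutions converge as the kernel concentrates, and their limit is also the vanishing viscosity limit. In general it does not solve the formal local equation. Its flux is $\min\{v(x)f(q),\,v_*(x)\max f\}$, where $v_*$ is the essential lower limit of $v$. For strictly concave $f$, the nonlocal term converges strongly exactly where this flux equals the formal one. Among fluxes with a unique maximum point, unimodality is necessary and sufficient for the limit to exist for all $v$ and all initial data. The proofs rest on a comparison principle for Hamilton–Jacobi equations with a measurable coefficient, which requires no convexity.

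## 1 Introduction

This paper is concerned with the limit $\varepsilon\to0$ in the nonlocal conservation law

$$
\partial_tq_\varepsilon+\partial_x\big(v(x)V(\mathcal W_\varepsilon[q_\varepsilon])\,q_\varepsilon\big)=0,\qquad \mathcal W_\varepsilon[k](x):=\int_0^\infty\gamma(s)\,k(x+\varepsilon s)\,ds. \tag{1}
$$

Here $q_\varepsilon$ is a traffic density, $V$ a decreasing **velocity law**, $\gamma$ a monotone **kernel**, and $v$ a **discontinuous factor** describing the road. Keimer and Pflug [14] established well-posedness of (1) for small times for every $v\in L^\infty(\mathbb R)$ with a positive lower bound. The first of their open problems is the convergence to the local discontinuous conservation law

$$
\partial_tq+\partial_x\big(v(x)f(q)\big)=0,\qquad f(q)=qV(q). \tag{2}
$$

For $v\equiv1$ the singular limit is well understood. It was obtained for exponential kernels in [3, 8], for convex kernels in [10], and by compensated compactness for further kernels in [9]. Weak convergence for all monotone kernels was proved in [16] by passing to primitives, an idea that we also use.

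Much less is known for discontinuous $v$. For a single jump, well-posedness is studied in [6] and stationary profiles in [19], and the limit of a related model is examined numerically in [7]. The convergence theorem in [15] concerns a modified equation, in which $vq$ is averaged instead of $q$. This modification restores a maximum principle, and a change of variables removes the discontinuity from the local equation. The theorem also requires an exponential kernel and a one-sided Lipschitz $v$ of bounded variation. We know of no convergence theorem in the literature for (1) itself, even for one jump.

We treat every $v\in L^\infty(\mathbb R)$ with a positive lower bound, in the traffic setting of Asm. 1 below. The results are as follows.

- **Convergence** (Thm. 3.1). If $f$ is unimodal, the whole family $q_\varepsilon$ converges. The limit is independent of the kernel. The viscous approximations of (2) converge as well, and to the same limit.
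- **Relaxation** (Thm. 2.2, Example 1). The limit solves
$$
\partial_tq+\partial_x\min\big\{v(x)f(q),\ v_*(x)\max f\big\}=0,\qquad v_*(x):=\lim_{r\to0}\operatorname*{ess\,inf}_{|y-x|<r}v(y). \tag{3}
$$
This is (2) whenever $v$ has a lower semicontinuous representative. For general $v$, equation (2) can fail.
- **Strong convergence** (Thm. 3.2). If $f$ is strictly concave, the nonlocal term converges strongly exactly where the fluxes in (2) and (3) agree.
- **Sharpness** (Thm. 3.3). If $f$ has a unique maximum point but is not unimodal, there are data for which neither the nonlocal nor the viscous solutions converge.

There are two obstacles. The density $q_\varepsilon$ obeys no maximum principle, and the entropy theory for (2) does not cover measurable $v$. We overcome the first by bounding the flux and the nonlocal term instead of the density. For the second we introduce a notion of solution for the primitive of $q$, based on Lipschitz test functions, and prove a comparison principle. The two parts are joined by a perturbed test function argument in the sense of Evans [11]. Its key step, Lem. 3.3, approximates a measurable slope by one that varies slowly on the scale $\varepsilon$, while keeping a pointwise inequality for the flux.

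### 1.1 Outline

Section 1.2 fixes the setting. Section 2 contains the local theory, with the comparison principle in Section 2.1 and the relaxed equation in Section 2.2. Section 3 is devoted to the singular limit. It treats uniform bounds (3.1), convergence (3.2), strong convergence (3.3) and the necessity of unimodality (3.4). Section 4 lists open problems.

#### Relation to local equations with rough coefficients

For a single interface, the admissibility conditions for (2), including the one selected by viscosity, are described in [1]. Bressan, Guerra and Shen [2] used primitives to prove uniqueness of the vanishing viscosity limit for regulated coefficients. For a time-independent coefficient this means that one-sided limits exist everywhere. For fluxes $v(x)f(q)$ with unimodal $f$, Thm. 3.1 removes this restriction. Thm. 3.3 shows that it cannot be removed for general $f$.

Hamilton–Jacobi equations that are measurable in space were studied by Camilli and Siconolfi, in the stationary quasiconvex case [4] and the time-dependent convex case [5]. Our use of essential bounds in the definition of solutions is in their spirit, but our evolution equation is neither convex nor concave. Relaxation effects caused by measurable coefficients are known for supremal functionals [12].

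#### Special cases

If $v$ is piecewise continuous, of bounded variation, regulated, or just continuous almost everywhere, then $v=v_*$ a.e. In all these cases (1) converges to the vanishing viscosity solution of (2). For $V(q)=1-q$ the nonlocal term then converges strongly for every monotone kernel, including the constant one used in the simulations of [14].

### 1.2 Basic definitions

Throughout, $T>0$ is arbitrary and $\Omega_T:=(0,T)\times\mathbb R$.

**Assumption 1 (Data).** The following is assumed in the whole paper.

- $v\in L^\infty(\mathbb R)$ and $0<\underline v\le v\le\overline v$.
- $V$ is Lipschitz and nonincreasing on $[0,1]$, positive on $[0,1)$, and $V(1)=0$.
- $\gamma:(0,\infty)\to[0,\infty)$ is bounded and nonincreasing, with $\int_0^\infty\gamma=1$.
- $q_0\in L^1(\mathbb R;[0,1])$.

We extend $V$ to $\mathbb R$ by constants. The choice of extension does not affect the solution of (1), by Prop. 3.1 and uniqueness. We put $f(p):=p^+V(p)$, so that $f$ vanishes outside $(0,1)$. Let $L$ be a Lipschitz constant of both $V$ and $f$, and set

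$$
m:=\max f,\qquad c:=\overline v\,V(0),\qquad u_0(x):=\int_{-\infty}^xq_0 .
$$

**Definition 1 (Nonlocal solution).** By $q_\varepsilon\in C([0,T];L^1_{\rm loc}(\mathbb R))\cap L^\infty(\Omega_T)$ we denote the distributional solution of (1) with initial datum $q_0$. Its nonlocal term, flux and primitive are

$$
W_\varepsilon:=\mathcal W_\varepsilon[q_\varepsilon],\qquad J_\varepsilon:=vV(W_\varepsilon)q_\varepsilon,\qquad u_\varepsilon(t,x):=\int_{-\infty}^xq_\varepsilon(t,y)\,dy .
$$

**Definition 2 (Viscous solution).** By $\hat q_\varepsilon$ we denote the mild solution of

$$
\partial_tq+\partial_x\big(vf(q)\big)=\varepsilon\,\partial_x^2q,\qquad q(0,\cdot)=q_0,
$$

and we put $\hat u_\varepsilon(t,x):=\int_{-\infty}^x\hat q_\varepsilon(t,y)\,dy$.

We use the standard facts about this parabolic problem; see [2, Section 2]. The mild solution exists and is unique, conserves mass, takes values in $[0,1]$, and depends on $q_0$ as an $L^1$ contraction. The fixed-point argument in [2] uses only the Lipschitz constant of the flux, and the other properties pass from smooth to Lipschitz $f$ by approximation. Since $vf(\hat q_\varepsilon)$ is bounded, Duhamel's formula shows that $\hat q_\varepsilon$ is continuous for $t>0$.

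**Definition 3 (Relaxed flux).** With $v_*$ as in (3), we set $F(x,p):=\min\{v(x)f(p),\,m\,v_*(x)\}$.

One has $v_*\le v$ a.e., with equality a.e. if and only if $v$ has a lower semicontinuous representative.

## 2 Uniqueness and relaxation for the local problem

The primitive of a solution of (2) formally satisfies $\partial_tu+v(x)f(\partial_xu)=0$. In this section we give this equation a meaning under the following assumption.

**Assumption 2 (Unimodal flux).** There is $\theta\in(0,1)$ such that $f$ is nondecreasing on $[0,\theta]$ and nonincreasing on $[\theta,1]$.

We use the demand and supply functions of traffic theory,

$$
D(p):=f(\min\{p,\theta\}),\qquad S(p):=f(\max\{p,\theta\}).
$$

Thus $D$ is nondecreasing, $S$ is nonincreasing, $D(0)=S(1)=0$ and $f=\min\{D,S\}$. The same splitting underlies the flux-limited solutions of [13].

**Definition 4 (Barriers and solutions).** Let $\mathcal T\times I$ be a bounded open rectangle, and let $\Phi(t,x)=\varphi(t)+\psi(x)$ with $\varphi,\psi$ Lipschitz. We call $\Phi$

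- an **upper barrier** if $\ \operatorname*{ess\,inf}_{\mathcal T}\varphi'+\operatorname*{ess\,inf}_Ivf(\psi')>0$;
- a **lower barrier** if $\ \operatorname*{ess\,sup}_{\mathcal T}\varphi'+\operatorname*{ess\,sup}_IvH(\psi')<0$ for $H=D$ or for $H=S$.

A Lipschitz function $u$ on an open set $\Omega$ is a **subsolution** if, for every upper barrier $\Phi$ on a rectangle in $\Omega$, the function $u-\Phi$ has no local maximum in that rectangle. It is a **supersolution** if $u-\Phi$ has no local minimum for any lower barrier. It is a **solution** if it is both.

These properties are local, because the restriction of a barrier is a barrier.

### 2.1 Comparison principle

We first turn the supersolution property into a pointwise statement on every time slice.

**Lemma 2.1 (Slopes of supersolutions).** *Let Asm. 2 hold, and let $u$ be a supersolution on $\mathcal T\times I$ with $\partial_tu\le-j$ a.e., where $j\in\mathbb R$. Then, for every $t_1\in\mathcal T$,*

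$$
v\,f\big(\partial_xu(t_1,\cdot)\big)\ge j\quad\text{a.e. in }I.
$$

*Proof.* We may assume $j>0$. Fix $j'\in(0,j)$ and $N>\max\{1,\operatorname{Lip}u\}$. Define

$$
k(x):=\max\{p\in[-N,N]:\ v(x)D(p)\le j'\},
$$

and let $K$ be a primitive of $k$. We claim that $d:=u(t_1,\cdot)-K$ is nondecreasing.

Otherwise there are $x_1<x_2<x_3$ in $I$ with $d(x_1)>d(x_2)$. Put $\psi(x):=K(x)-3N(x-x_2)^+$. Then $u(t_1,\cdot)-\psi$ is smaller at $x_2$ than at $x_1$ and at $x_3$. Hence, for $\varphi(t):=-A(t-t_1)^2$ with $A$ large, $u-\varphi-\psi$ has a local minimum at some $(t_0,x_0)\in\mathcal T\times(x_1,x_3)$.

Since $t\mapsto u(t,x_0)+jt$ is nonincreasing, we have $\varphi'(t_0)\le-j$. Since $\psi'\le k$, we have $vD(\psi')\le j'$. So $\varphi+\psi$ is a lower barrier near $(t_0,x_0)$, which is a contradiction.

Thus $k\le\partial_xu(t_1,\cdot)<N$ a.e. By continuity of $D$ this forces $vD(k)=j'$, and therefore $vD(\partial_xu(t_1,\cdot))\ge j'$. The same argument applied to $u(t,-x)$, $v(-x)$ and the nondecreasing function $p\mapsto S(-p)$ gives $vS(\partial_xu(t_1,\cdot))\ge j'$. Now let $j'\to j$. ∎

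The spatial variable cannot be doubled when $v$ is only measurable. We regularize in time only, as Lions and Souganidis do for junctions [18]. Lem. 2.1 then allows us to use a time slice of the supersolution itself as a barrier.

**Theorem 2.1 (Comparison and uniqueness).** *Let Asm. 2 hold. Let $\underline u$ be a bounded subsolution and $\overline u$ a bounded supersolution on $\Omega_T$, with $\underline u(0,\cdot)\le\overline u(0,\cdot)$. Then $\underline u\le\overline u$. In particular, there is at most one bounded solution with initial value $u_0$.*

*Proof.* Suppose not. Then we can fix $\tau\in(0,T)$ and a small $\eta>0$ such that, with

$$
g(t):=\frac{\eta T^2}{\tau-t},\qquad\beta:=\frac{\eta}{2L\overline v},
$$

the supremum $M$ of $\underline u-\overline u-g(t)-\beta|x|$ over $[0,\tau)\times\mathbb R$ is positive. Note that $g'\ge\eta$.

**Regularization in time.** Let $\Lambda$ be a Lipschitz constant of both functions, and set

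$$
\underline u^\delta(t,x):=\max_{s\in[0,T]}\Big\{\underline u(s,x)-\frac{(t-s)^2}{2\delta}\Big\},\qquad
\overline u_\delta(t,x):=\min_{s\in[0,T]}\Big\{\overline u(s,x)+\frac{(t-s)^2}{2\delta}\Big\}.
$$

The optimal $s$ satisfy $|t-s|\le2\Lambda\delta$. Both functions are Lipschitz and differ from the original ones by at most $2\Lambda^2\delta$. Moreover, $\underline u^\delta+t^2/(2\delta)$ is convex in $t$ and $\overline u_\delta-t^2/(2\delta)$ is concave in $t$.

If $\underline u^\delta-\Phi$ has a local maximum at $(t_0,x_0)$ and $s_0$ is optimal there, then $\underline u-\Phi(\cdot+t_0-s_0,\cdot)$ has a local maximum at $(s_0,x_0)$. Barriers are invariant under time shifts. Hence $\underline u^\delta$ is a subsolution for $2\Lambda\delta<t<T-2\Lambda\delta$, and likewise $\overline u_\delta$ is a supersolution there.

Fix $\delta$ with $8\Lambda^2\delta<M$ and $2\Lambda\delta<T-\tau$. The function $\underline u^\delta-\overline u_\delta-g-\beta|x|$ attains a maximum of size at least $M$ at some $(t_0,x_0)$. For $t\le2\Lambda\delta$ it is at most $8\Lambda^2\delta$, so $2\Lambda\delta<t_0<\tau$.

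**The time derivative near the maximum.** The functions $\underline u^\delta(\cdot,x_0)$ and $-\overline u_\delta(\cdot,x_0)$ are semiconvex, and their sum minus $g$ is maximal at $t_0$. Hence both are differentiable at $t_0$. Put $j:=-\partial_t\overline u_\delta(t_0,x_0)$ and $\sigma:=\eta/8$.

By semiconcavity, for small $h>0$ and wherever the derivative exists,

$$
\frac{\overline u_\delta(t+h,x)-\overline u_\delta(t,x)}h-\frac h{2\delta}\le\partial_t\overline u_\delta(t,x)\le\frac{\overline u_\delta(t,x)-\overline u_\delta(t-h,x)}h+\frac h{2\delta}.
$$

Choose $h$ so that both bounds are within $\sigma/2$ of $-j$ at $(t_0,x_0)$. The bounds are continuous in $(t,x)$. Therefore $|\partial_t\overline u_\delta+j|\le\sigma$ a.e. in a rectangle $\mathcal T\times I$ around $(t_0,x_0)$.

**The barrier.** On this rectangle define

$$
\varphi(t):=g(t)-j(t-t_0)+\sigma|t-t_0|,\qquad\psi(x):=\overline u_\delta(t_0,x)+\beta|x| .
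$$

Then $\varphi+\psi\ge\overline u_\delta+g+\beta|x|$, with equality at $(t_0,x_0)$. So $\underline u^\delta-\varphi-\psi$ has a local maximum there. On the other hand, Lem. 2.1 gives $vf(\psi')\ge j-\sigma-\overline vL\beta$, and hence

$$
\operatorname*{ess\,inf}\varphi'+\operatorname*{ess\,inf}vf(\psi')\ge(\eta-j-\sigma)+\big(j-\sigma-\tfrac\eta2\big)=\tfrac\eta4>0 .
$$

Thus $\varphi+\psi$ is an upper barrier, which is a contradiction. ∎

### 2.2 The relaxed equation

Defn. 4 does not mention $v_*$. It appears because the flux through a point cannot exceed the capacity of points arbitrarily close to it.

**Theorem 2.2 (Relaxation of the flux).** *Let Asm. 2 hold. Every solution $u$ on $\Omega_T$ satisfies $\partial_tu+F(x,\partial_xu)=0$ a.e. Hence $\partial_xu$ is a distributional solution of (3).*

*Proof.* Let $u$ be differentiable at $(t_0,x_0)$, where $x_0$ is a Lebesgue point of $v$. Put $p:=\partial_xu(t_0,x_0)$ and $j:=-\partial_tu(t_0,x_0)$.

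Given a set $A$ with density one at $x_0$ and a number $e$, let $\psi'=p$ on $A$ and $\psi'=e$ elsewhere. Then $\psi$ has derivative $p$ at $x_0$. For $\sigma>0$ set

$$
\Phi^\pm(t,x):=-jt+\psi(x)\pm\sigma\big(|t-t_0|+|x-x_0|\big).
$$

At $(t_0,x_0)$, the function $u-\Phi^+$ has a local maximum and $u-\Phi^-$ has a local minimum.

**Upper bound.** Suppose that $v(x_0)D(p)<j'<j$. Take $A=\{vD(p)<j'\}$ and $e=0$. Then $vD(\psi')\le j'$, so $\Phi^-$ is a lower barrier for small $\sigma$, which is impossible. Using $S$ and $e=1$ in the same way, we obtain $j\le v(x_0)f(p)$.

In particular, $-\partial_tu\le mv$ a.e. So for a.e. $y$ we have $u(t,y)-u(t+h,y)\le m\,v(y)h$ whenever $0\le t<t+h\le T$. Let $y\to x_0$ through such points with $v(y)\to v_*(x_0)$. This gives $j\le m\,v_*(x_0)$.

**Lower bound.** Suppose that $j<j'<F(x_0,p)$. Take $A=\{vf(p)>j'\}$ and $e=\theta$. Since $m\,v_*(x_0)>j'$, we have $vf(\psi')\ge j'$ a.e. near $x_0$. So $\Phi^+$ is an upper barrier near $(t_0,x_0)$ for small $\sigma$, which is impossible. ∎

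## 3 Analysis of the singular limit

In this section Asm. 2 is used only where it is stated. Taking $\gamma$ right-continuous, we write $\gamma(s)=\mu((s,\infty))$ with a nonnegative measure $\mu$ on $(0,\infty)$. It has mass $\gamma_0:=\gamma(0+)$, and $\int s\,d\mu(s)=1$. For Lipschitz $U$, Fubini's theorem gives

$$
\mathcal W_\varepsilon[U'](x)=\frac1\varepsilon\int\big(U(x+\varepsilon s)-U(x)\big)\,d\mu(s). \tag{4}
$$

### 3.1 Uniform bounds and compactness

The following lemma replaces differentiation at an extremum. It uses the change of variables from [14, Thm. 2.1].

**Lemma 3.1 (Extrema and discontinuous transport).** *Near a point $(t_0,x_0)$, let $u$ and $\Phi$ be Lipschitz, let $\lambda$ be continuous, and let $\partial_tu+v\lambda\,\partial_xu=0$ a.e. Put $\lambda_0:=\lambda(t_0,x_0)$, and let $\eta>0$. Suppose that $\partial_t\Phi+\lambda_0v\,\partial_x\Phi$ is a.e. at least $\eta$, or a.e. at most $-\eta$, near the point. Then $u-\Phi$ has no local extremum at $(t_0,x_0)$.*

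*Proof.* The map $x\mapsto z=\int_0^x1/v$ is bi-Lipschitz, and $\partial_z=v\,\partial_x$. In the first case, continuity of $\lambda$ gives $(\partial_t+\lambda_0\partial_z)(u-\Phi)\le-\eta/2$ a.e. in a smaller neighbourhood. Hence $u-\Phi$ decreases at this rate along almost every line of direction $(1,\lambda_0)$ in the $(t,z)$-plane. By continuity it does so along every such line. The second case is symmetric. ∎

We use [14, Thm. 3.1] in the following form. For a bounded initial datum, (1) has a unique weak solution on a time interval whose length, by the proof given there, is bounded below in terms of an $L^\infty$ bound for the datum. It is given by

$$
q(t,x)=q_0(\xi(t,x;0))\,\partial_x\xi(t,x;0),
$$

where $\xi(t,x;\cdot)$ is the characteristic of the velocity $vV(W)$ through $(t,x)$.

**Proposition 3.1 (Bounds for the nonlocal term and the flux).** *For every $\varepsilon>0$ and $T>0$, the solution in Defn. 1 exists and is unique. It is nonnegative, has mass $\|q_0\|_{L^1}$, and satisfies*

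$$
0\le W_\varepsilon\le1,\qquad 0\le J_\varepsilon=-\partial_tu_\varepsilon\le c. \tag{5}
$$

*Moreover, with $C_\gamma$ depending only on $\gamma$,*

$$
0\le u_\varepsilon(t,y)-u_\varepsilon(t,x)\le C_\gamma\,(y-x+\varepsilon)\qquad\text{for }x<y. \tag{6}
$$

*Proof.* We drop the index $\varepsilon$ and work on the maximal interval of existence $[0,T^*)$. Characteristics have speed in $[0,c]$. The solution formula therefore gives $q\ge0$ and

$$
u_0(x-ct)\le u(t,x)\le u_0(x). \tag{7}
$$

On compact time intervals $u$ is Lipschitz with $\partial_tu=-J\le0$. By (4), $W$ is Lipschitz there too.

**The nonlocal term.** Suppose that $W(t_1,x)>1$. Let $t_0<t_1$ be the last time with $W(t_0,x)\le1$. On the open set $\{W>1\}$ we have $\partial_tu=0$, so $u(t_1,x)=u(t_0,x)$. Since $u$ is nonincreasing in time everywhere, (4) yields $W(t_1,x)\le W(t_0,x)$, a contradiction. Hence $W\le1$.

If $\gamma(s_0)>0$, it follows that $u(t,x+\varepsilon s_0)-u(t,x)\le\varepsilon/\gamma(s_0)$. This implies (6).

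**The flux.** Let $h,\tau>0$ with $\tau+h<T^*$. We claim that $u(t,x)\le u(t+h,x)+ch$ for $t<\tau$. For $t=0$ this follows from (7) and $q_0\le1$. Put

$$
\Phi(t,x):=u(t+h,x)+ch+\frac\eta{\tau-t}+\beta|x| .
$$

If the claim fails, then for some $\eta>0$ and all small $\beta>0$, the function $u-\Phi$ has a positive global maximum at a point $(t_0,x_0)$ with $t_0>0$. By (4), $W(t_0,x_0)\le W(t_0+h,x_0)+\beta$. So $\lambda_0:=V(W(t_0,x_0))$ satisfies $\lambda_0\ge V(W(t+h,x))-2L\beta$ near that point. There,

$$
\partial_t\Phi+\lambda_0v\,\partial_x\Phi\ge\frac\eta{\tau^2}-2L\beta\,\overline v\,\|q\|_{L^\infty(\Omega_{\tau+h})}-c\beta .
$$

This is positive for small $\beta$, contradicting Lem. 3.1. Hence $J\le c$.

**Continuation.** Suppose that $T^*<\infty$, and put $\rho:=vq$. By (4), (7) and dominated convergence, there is $R$ with $W\le\frac12$ for $|x|\ge R$ and $t<T^*$. In this region, $\rho=J/V(W)\le c/V(\frac12)$.

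Let $\kappa:=\overline v/\underline v$, and choose $h>0$ with $\kappa\,\mu((0,h))\le\gamma_0/2$. For $\tau<T^*$ set

$$
N(a):=\operatorname*{ess\,sup}\{\rho(t,x):\ 0<t<\tau,\ x>a+ct\}<\infty .
$$

By (4), almost everywhere in the region defining $N(a)$,

$$
\varepsilon\,\partial_xW=\int q(t,x+\varepsilon s)\,d\mu(s)-\gamma_0q\le\frac{\gamma_0}{\overline v}\Big(\tfrac12N(a)+\kappa N(a+\varepsilon h)-\rho\Big).
$$

In the variable $z$ of Lem. 3.1, $\rho$ solves a continuity equation with the Lipschitz velocity $V(W)$. Thus $\dot\rho=-\rho\,\partial_z[V(W)]$ along almost every characteristic. As $V$ is nonincreasing, $\rho$ cannot grow while it exceeds $\frac12N(a)+\kappa N(a+\varepsilon h)$. Backward characteristics stay in the region, and initially $\rho\le\overline v$. Therefore

$$
N(a)\le\max\{\overline v,\ 2\kappa N(a+\varepsilon h)\}.
$$

Since $N(R)\le c/V(\frac12)$, finitely many iterations bound $N(-R-cT^*)$ independently of $\tau$. So $q$ is bounded on $\Omega_{T^*}$ and can be continued, a contradiction. ∎

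The bound on $q_\varepsilon$ in the last step depends on $\varepsilon$. It plays no role in the limit.

**Lemma 3.2 (Compactness of the primitives).** *As $\varepsilon\to0$, $\mathcal W_\varepsilon[u_\varepsilon]-u_\varepsilon\to0$ uniformly. Every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon$ converges locally uniformly on $[0,T]\times\mathbb R$. Every limit $u$ is Lipschitz, with*

$$
u(0,\cdot)=u_0,\qquad0\le u\le u_0,\qquad0\le\partial_xu\le1,\qquad-c\le\partial_tu\le0 .
$$

*The last two assertions also hold for $\hat u_\varepsilon$.*

*Proof.* By (6),

$$
0\le\mathcal W_\varepsilon[u_\varepsilon]-u_\varepsilon\le\int_0^\infty\gamma(s)\min\{C_\gamma\varepsilon(s+1),\|q_0\|_{L^1}\}\,ds\to0 .
$$

By (5), $\mathcal W_\varepsilon[u_\varepsilon]$ has spatial derivative $W_\varepsilon\in[0,1]$ and time derivative in $[-c,0]$. So the Arzelà–Ascoli theorem applies.

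In the viscous case we have $0\le\partial_x\hat u_\varepsilon\le1$. Since $0\le vf\le c$, Duhamel's formula gives

$$
-ch-\sqrt{2\varepsilon h}\le\hat u_\varepsilon(t+h,x)-\hat u_\varepsilon(t,x)\le\sqrt{2\varepsilon h},
$$

and we conclude in the same way. ∎

### 3.2 Convergence to the local solution

The slope of a barrier is only measurable, so $\mathcal W_\varepsilon$ may change it by an amount of order one. We therefore replace it by a slope of the following kind.

**Definition 5 (Slow approximation).** Let $I$ be a bounded open interval and $p\in L^\infty(I)$. A **slow approximation** of $p$ along a sequence $\varepsilon\to0$ consists of uniformly bounded Lipschitz functions $w_\varepsilon:\mathbb R\to\mathbb R$ and measurable sets $B_\varepsilon\subset\mathbb R$ with

$$
w_\varepsilon\to p\ \text{ in }L^1(I),\qquad\varepsilon\operatorname{Lip}w_\varepsilon\to0,\qquad\sup_{x\in\mathbb R}\frac{|B_\varepsilon\cap(x,x+\varepsilon)|}\varepsilon\to0 .
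$$

The exceptional set must be thin in *every* interval of length $\varepsilon$, because a single bottleneck of that length can change the limit. We achieve this by moving the slope to a prescribed value $e$ wherever mollification works badly.

**Lemma 3.3 (Construction of slow approximations).** *Let $p\in L^\infty(I)$ and $e\in\mathbb R$. There are a slow approximation $(w_\varepsilon,B_\varepsilon)$ of $p$ and numbers $\delta_\varepsilon\to0$ with the following property. For $x\in I\setminus B_\varepsilon$, the value $w_\varepsilon(x)$ lies within $\delta_\varepsilon$ of the segment joining $p(x)$ and $e$.*

*Proof.* Extend $p$ by $e$ outside $I$. Let $p_\varepsilon(x)$ be the mean of $p$ over $(x,x+\sqrt\varepsilon)$. For small $\varepsilon$, choose $\delta=\delta_\varepsilon\in(0,1]$ with $\delta_\varepsilon\to0$ and $\|p_\varepsilon-p\|_{L^1(\mathbb R)}\le\delta^4$. The set $E:=\{|p_\varepsilon-p|>\delta\}$ then has measure at most $\delta^3$.

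Let $Z$ be the union of those cells $[n\varepsilon,(n+1)\varepsilon]$, $n\in\mathbb Z$, that meet $E$ in measure greater than $\delta\varepsilon$. There are at most $\delta^2/\varepsilon$ such cells. Define

$$
\chi(x):=\min\Big\{1,\frac\delta\varepsilon\operatorname{dist}(x,Z)\Big\},\qquad w_\varepsilon:=e+\chi\,(p_\varepsilon-e),\qquad B_\varepsilon:=E\setminus Z,
$$

with $\chi\equiv1$ if $Z$ is empty. Then

$$
|\{\chi<1\}|\le\frac{\delta^2}\varepsilon\Big(\varepsilon+\frac{2\varepsilon}\delta\Big)\le3\delta,\qquad\varepsilon\operatorname{Lip}w_\varepsilon\le C(\delta+\sqrt\varepsilon),\qquad|B_\varepsilon\cap(x,x+\varepsilon)|\le2\delta\varepsilon .
$$

So $(w_\varepsilon,B_\varepsilon)$ is a slow approximation. If $x\notin B_\varepsilon$, there are two cases. Either $x\in Z$ and $w_\varepsilon(x)=e$, or $x\notin E$ and $w_\varepsilon(x)$ is within $\delta$ of $e+\chi(x)(p(x)-e)$. ∎

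The next result holds without unimodality. We will use it both for convergence and for the counterexample.

**Proposition 3.2 (Testing with slow approximations).** *Let $u$ be the locally uniform limit of $u_\varepsilon$, or of $\hat u_\varepsilon$, along a sequence $\varepsilon\to0$. Let $\mathcal T\times I\subset\Omega_T$ be a bounded open rectangle, let $\varphi$ and $\psi$ be Lipschitz on $\mathcal T$ and $I$, and let $j\in\mathbb R$. Let $(w_\varepsilon,B_\varepsilon)$ be a slow approximation of $\psi'$ along the same sequence.*

1. *If $\operatorname*{ess\,inf}\varphi'>-j$ and $vf(w_\varepsilon)\ge j$ a.e. in $I\setminus B_\varepsilon$ for small $\varepsilon$, then $u-\varphi-\psi$ has no local maximum in $\mathcal T\times I$.*
2. *If $\operatorname*{ess\,sup}\varphi'<-j$ and $vf(w_\varepsilon)\le j$ a.e. in $I\setminus B_\varepsilon$ for small $\varepsilon$, then $u-\varphi-\psi$ has no local minimum in $\mathcal T\times I$.*

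*Proof.* Choose $\eta>0$ with $|\varphi'+j|\ge\eta$ a.e. Suppose that the extremum occurs at $(t_0,x_0)$, and that it is an extremum over a closed square $Q\subset\mathcal T\times I$ with this centre and half side $2r$. Upper signs refer to statement 1 and lower signs to statement 2.

In each case we construct uniformly bounded functions $k_\varepsilon$ on $\mathbb R$ with $k_\varepsilon\to\psi'$ in $L^1(I)$. Their primitives $\psi_\varepsilon$, normalized by $\psi_\varepsilon(x_0)=\psi(x_0)$, converge to $\psi$ uniformly on $I$.

**Nonlocal case: choice of the slope.** Put $k_\varepsilon:=w_\varepsilon$ outside $B_\varepsilon$. On $B_\varepsilon$, put $k_\varepsilon:=2\overline v/\underline v$ in statement 1 and $k_\varepsilon:=0$ in statement 2. Since $\gamma$ is monotone and $\gamma_0+\sum_{n\ge1}\gamma(n)\le\gamma_0+1$, Defn. 5 gives $\|\mathcal W_\varepsilon[\mathbf 1_{B_\varepsilon}]\|_\infty\to0$. Also

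$$
|\mathcal W_\varepsilon[w_\varepsilon]-w_\varepsilon|\le\int_0^\infty\gamma(s)\min\{C,\,s\,\varepsilon\operatorname{Lip}w_\varepsilon\}\,ds\to0 .
$$

Hence

$$
\|\mathcal W_\varepsilon[k_\varepsilon]-w_\varepsilon\|_\infty\to0. \tag{8}
$$

In statement 1 we may assume $j>0$, since otherwise $u-\varphi$ is strictly decreasing in $t$. Then $0<w_\varepsilon<1$ and $V(w_\varepsilon)\ge f(w_\varepsilon)\ge j/\overline v$ a.e. in $I\setminus B_\varepsilon$. For small $\varepsilon$, every point of $I$ is within distance $\varepsilon$ of such a point, so $V(w_\varepsilon)\ge j/(2\overline v)$ on all of $I$. In statement 2, necessarily $j\ge0$. We conclude that, a.e. in $I$,

$$
k_\varepsilon\ge0\ \text{ and }\ vk_\varepsilon V(w_\varepsilon)\ge j\ \text{ in statement 1},\qquad vk_\varepsilon^+V(w_\varepsilon)\le j\ \text{ in statement 2}. \tag{9}
$$

**Nonlocal case: the contradiction.** For $\sigma>0$ let

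$$
\Phi_\varepsilon:=\varphi+\psi_\varepsilon\pm\sigma\big(|t-t_0|+|x-x_0|\big).
$$

The maximum points $(t_\varepsilon,x_\varepsilon)$ of $\pm(u_\varepsilon-\Phi_\varepsilon)$ over $Q$ converge to $(t_0,x_0)$. For small $\varepsilon$ and $0<\varepsilon s\le r$, we therefore have

$$
\pm\Big[u_\varepsilon(t_\varepsilon,x_\varepsilon+\varepsilon s)-u_\varepsilon(t_\varepsilon,x_\varepsilon)-\psi_\varepsilon(x_\varepsilon+\varepsilon s)+\psi_\varepsilon(x_\varepsilon)\Big]\le\sigma\varepsilon s .
$$

For $\varepsilon s>r$ the bracket is $O(\varepsilon s)$ by (6), and $\int_{\{s>r/\varepsilon\}}s\,d\mu\to0$. So (4) and (8) give

$$
\pm\big(W_\varepsilon(t_\varepsilon,x_\varepsilon)-w_\varepsilon(x_\varepsilon)\big)\le\sigma+o(1).
$$

Fix a small $\varepsilon$ and put $\lambda_0:=V(W_\varepsilon(t_\varepsilon,x_\varepsilon))\ge0$. Since $V$ is nonincreasing, $\pm(\lambda_0-V(w_\varepsilon(x)))\ge-2L\sigma$ for $x$ near $x_\varepsilon$. Together with (9), this gives

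$$
\pm\big(\partial_t\Phi_\varepsilon+\lambda_0v\,\partial_x\Phi_\varepsilon\big)\ge\eta-C\sigma\quad\text{a.e. near }(t_\varepsilon,x_\varepsilon),
$$

with $C$ independent of $\sigma$ and $\varepsilon$. For small $\sigma$ this contradicts Lem. 3.1.

**Viscous case.** Let $b_\varepsilon(x):=\int_0^\infty \exp(-s)\,\mathbf 1_{B_\varepsilon}(x-\varepsilon s)\,ds$. Then $\|b_\varepsilon\|_\infty\to0$ and $\varepsilon b_\varepsilon'=\mathbf 1_{B_\varepsilon}-b_\varepsilon$. Put $K:=|j|+\overline vm$ and $k_\varepsilon:=w_\varepsilon\mp Kb_\varepsilon$. Uniformly a.e. in $I$,

$$
\pm\big(vf(k_\varepsilon)-\varepsilon k_\varepsilon'-j\big)=\pm\big(vf(w_\varepsilon)-j\big)+K\mathbf 1_{B_\varepsilon}+o(1)\ge o(1).
$$

Consider

$$
d:=\pm(\hat u_\varepsilon-\varphi-\psi_\varepsilon)-(t-t_0)^2-(x-x_0)^2 .
$$

Its maximum points over $Q$ converge to $(t_0,x_0)$. The derivative $\partial_xd$ is continuous and vanishes at such a point, so $\hat q_\varepsilon=k_\varepsilon+o(1)$ in a sufficiently small neighbourhood of it. In that neighbourhood, for small $\varepsilon$,

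$$
\partial_td-\varepsilon\,\partial_x^2d=\mp\big(\varphi'+vf(k_\varepsilon)-\varepsilon k_\varepsilon'\big)+o(1)\le-\eta/2
$$

in the sense of distributions. A continuous function with this property has no interior local maximum, as one sees by making the maximum strict with a quartic term and mollifying. ∎

We can now prove the main result.

**Theorem 3.1 (Singular limit for arbitrary bounded discontinuities).** *Let Asm. 1 and Asm. 2 hold. There is exactly one bounded solution $u$ on $\Omega_T$, in the sense of Defn. 4, with $u(0,\cdot)=u_0$. Put $q:=\partial_xu\in L^\infty(\Omega_T;[0,1])$.*

1. *As $\varepsilon\to0$, both $u_\varepsilon$ and $\hat u_\varepsilon$ converge to $u$ locally uniformly on $[0,T]\times\mathbb R$. In particular,*
$$
\lim_{\varepsilon\to0}\ \sup_{t\in[0,T]}\Big|\int_{\mathbb R}\big(q_\varepsilon(t,x)-q(t,x)\big)g(x)\,dx\Big|=0\qquad\text{for all }g\in C_c(\mathbb R),
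$$
*and the same holds for $\hat q_\varepsilon$.*
2. *$W_\varepsilon\overset*\rightharpoonup q$ and $J_\varepsilon\overset*\rightharpoonup F(x,q)$ in $L^\infty(\Omega_T)$, and $q$ is a weak solution of (3) with initial datum $q_0$.*
3. *The limit does not depend on $\gamma$. For every $t$, the map $q_0\mapsto q(t,\cdot)$ is a contraction in $L^1(\mathbb R)$.*

*Proof.* Let $u$ be any limit provided by Lem. 3.2. We show that it is a solution.

Let $\varphi+\psi$ be an upper barrier. Choose $j$ with

$$
-\operatorname*{ess\,inf}\varphi'<j<\operatorname*{ess\,inf}vf(\psi'),
$$

and apply Lem. 3.3 with $p=\psi'$ and $e=\theta$. By unimodality, $f\ge f(\psi'(x))$ on the segment joining $\psi'(x)$ and $\theta$. Hence, for small $\varepsilon$,

$$
vf(w_\varepsilon)\ge vf(\psi')-\overline vL\delta_\varepsilon\ge j\quad\text{a.e. in }I\setminus B_\varepsilon .
$$

By Prop. 3.2, $u-\varphi-\psi$ has no local maximum.

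Now let $\varphi+\psi$ be a lower barrier. Choose $j$ with

$$
\operatorname*{ess\,sup}vH(\psi')<j<-\operatorname*{ess\,sup}\varphi' .
$$

Apply Lem. 3.3 with $e=0$ if $H=D$, and with $e=1$ if $H=S$. The function $H$ is monotone and nonnegative, and $H(e)=0$. So $f\le H\le H(\psi'(x))$ on the segment joining $\psi'(x)$ and $e$. Thus $vf(w_\varepsilon)\le j$ a.e. in $I\setminus B_\varepsilon$ for small $\varepsilon$, and Prop. 3.2 excludes a local minimum.

Hence $u$ is a solution. By Thm. 2.1 all limits coincide, so both families converge. The weak convergence in statement 1 follows by integration by parts for $g\in C_c^1$, and by the bound on the mass for $g\in C_c$.

Statement 2 follows from $W_\varepsilon=\partial_x\mathcal W_\varepsilon[u_\varepsilon]$, the bounds (5), Lem. 3.2 and Thm. 2.2. For statement 3, note that Defn. 4 does not involve $\gamma$. The contraction property is inherited from $\hat q_\varepsilon$ by weak lower semicontinuity of the $L^1$ norm. ∎

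The relaxation in (3) occurs already for the simplest velocity law.

**Example 1 (The formal limit equation fails).** Let $E\subset[0,1]$ be closed, nowhere dense and of positive measure. Take

$$
v=1+\mathbf 1_E,\qquad V(q)=1-q,\qquad q_0=\tfrac12\mathbf 1_{[-1,2]},\qquad T=1 .
$$

Then $v_*\equiv1$, $\theta=\frac12$ and $m=\frac14$.

Let $\tilde u$ be the solution for the coefficient $1$. By Thm. 3.1 it is a vanishing viscosity limit, so it is the primitive of the Kruzhkov solution [17]. The latter consists of a shock along $x=-1+t/2$ and a rarefaction wave in $2\le x\le2+t$. Hence $\tilde u=(x+1)/2-t/4$ for $x$ near $[0,1]$.

We check that $\tilde u$ is also a solution for the coefficient $v$. Only points with $x\in[0,1]$ need attention.

- An upper barrier has $\operatorname*{ess\,inf}\varphi'>-\frac14$, since $v=1$ on a dense open set. So $\tilde u-\varphi$ is strictly decreasing in $t$, and there is no local maximum.
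- If $x/2-\psi$ has a local minimum, then $\psi'\ge\frac12$ and $\psi'\le\frac12$ each hold on a set of positive measure. A lower barrier then has $\operatorname*{ess\,sup}\varphi'<-\frac14$. So $\tilde u-\varphi$ is strictly increasing in $t$, and there is no local minimum.

Thus, for every kernel, the limit is $q\equiv\frac12$ near $[0,1]$, with flux $\frac14$. The formal flux $vf(q)=\frac14(1+\mathbf 1_E)$ is not constant there. So $q$ is not a distributional solution of (2).

### 3.3 Strong convergence of the nonlocal term

In this subsection $f$ is strictly concave on $[0,1]$. Then Asm. 2 holds, and $V(p)=f(p)/p$ is strictly decreasing. Put $G(w):=\int_0^wV$, which is strictly increasing on $[0,1]$.

For $v\equiv1$, the next computation is the quadratic entropy balance of [9, Prop. 3.1]; see also [10]. The flux bound in (5) allows us to carry it out for measurable $v$.

**Lemma 3.4 (Vanishing dissipation).** *As $\varepsilon\to0$,*

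$$
\mathcal D_\varepsilon(t,x):=q_\varepsilon(t,x)\int\big|W_\varepsilon(t,x)-W_\varepsilon(t,x-\varepsilon s)\big|\,d\mu(s)\ \longrightarrow\ 0\quad\text{in }L^1_{\rm loc}(\Omega_T).
$$

*Proof.* Drop the index $\varepsilon$ and write $W^s(t,x):=W(t,x-\varepsilon s)$. Let $0\le\zeta\in C_c^1(\Omega_T)$, and let $\tilde v\ge\underline v$ be a fixed mollification of $v$. By (4),

$$
\varepsilon\,\partial_tW=\int\big(J(t,x)-J(t,x+\varepsilon s)\big)\,d\mu,\qquad\varepsilon\,\partial_xW=\int\big(q(t,x+\varepsilon s)-q(t,x)\big)\,d\mu .
$$

Multiply these identities by $\zeta W$ and $\zeta\tilde vG(W)$, respectively, and integrate over $\Omega_T$. The left sides are $O(\varepsilon)$ after integration by parts. On the right sides, shift $x$ by $\varepsilon s$. The shifts of $\zeta$ and $\zeta\tilde v$ cost $O(\varepsilon)$, since $q$ and $J\le cq$ are bounded in $L^1(\Omega_T)$ and $\int s\,d\mu=1$. We obtain

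$$
\iiint\zeta J\,(W-W^s)\,d\mu\,dx\,dt=O(\varepsilon),\qquad\iiint\zeta\tilde vq\,\big(G(W)-G(W^s)\big)\,d\mu\,dx\,dt=O(\varepsilon).
$$

Define

$$
\Delta(a,b):=G(b)-G(a)-V(b)(b-a)=\int_a^b\big(V(w)-V(b)\big)\,dw .
$$

This is positive for $a\ne b$ in $[0,1]$. By (5), $|J-\tilde vqV(W)|\le|v-\tilde v|\,c/\underline v$. Subtracting the two identities therefore gives

$$
\underline v\,\limsup_{\varepsilon\to0}\iiint\zeta q\,\Delta(W^s,W)\,d\mu\,dx\,dt\le\frac{\gamma_0c}{\underline v}\iint\zeta\,|v-\tilde v|\,dx\,dt .
$$

The right side can be made arbitrarily small. Finally, for each $\sigma>0$ there is $C_\sigma$ with $|a-b|\le\sigma+C_\sigma\Delta(a,b)$ on $[0,1]^2$. The claim follows. ∎

The dissipation gives no information in vacuum, and it only sees shifts in $\operatorname{supp}\mu$. For the constant kernel this is a single shift. The following lemma shows that this is enough.

**Lemma 3.5 (Rigidity on the scale of the kernel).** *Let $q_n\in L^\infty(\mathbb R)$ be nonnegative, and suppose that $W_n:=\mathcal W_1[q_n]\le1$ and $q_nV(W_n)\le C$. Assume that*

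$$
q_n\int|W_n-W_n(\cdot-s)|\,d\mu(s)\to0\quad\text{in }L^1_{\rm loc}(\mathbb R).
$$

*Then a subsequence of $W_n$ converges locally uniformly to a nondecreasing function.*

*Proof.* **Compactness.** As in (6), the integrals of $q_n$ over unit intervals are uniformly bounded. By (4),

$$
|\partial_xG(W_n)(x)|\le2\gamma_0C+L\int q_n(x+s)\,|W_n(x+s)-W_n(x)|\,d\mu(s).
$$

The last term tends to zero in $L^1_{\rm loc}$. Indeed, the part $s\le N$ does so by hypothesis, and the part $s>N$ is $O(\mu((N,\infty)))$ uniformly in $n$. So a subsequence of $G(W_n)$ converges locally uniformly to a globally Lipschitz function. Hence $W_n\to W$ locally uniformly, and $W$ is uniformly continuous.

We may also assume that $q_n\,dx$ converges weakly to a measure $\nu\ge0$, which has uniformly bounded mass on unit intervals. In the limit,

$$
W'=\int\nu(\cdot+s)\,d\mu(s)-\gamma_0\nu, \tag{10}
$$

$$
W(y-s)=W(y)\qquad\text{for }y\in\operatorname{supp}\nu,\ s\in\operatorname{supp}\mu. \tag{11}
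$$

**Points of descent.** Let $Y$ be the set of points that have no neighbourhood on which $W$ is nondecreasing. By (10), $Y\subset\operatorname{supp}\nu$.

If $x_1<x_2$ and $W(x_1)>W(x_2)$, then $[x_1,x_2]$ contains points $y_1<y_2$ of $Y$ with $W(y_i)=W(x_i)$. To see this, take for $y_1$ the last point of $[x_1,x_2]$ at level $W(x_1)$, and for $y_2$ the first later point at level $W(x_2)$.

Every neighbourhood of a point $y\in Y$ contains such a pair. By (11), it follows that $y-s\in Y$ for $s\in\operatorname{supp}\mu$. Let $\Sigma$ be the additive semigroup generated by $\operatorname{supp}\mu$. By induction,

$$
W(y-s)=W(y)\qquad\text{for }y\in Y,\ s\in\Sigma. \tag{12}
$$

**Conclusion.** Suppose that $W$ is not nondecreasing. Choose $y_1<y_2$ in $Y$ with $W(y_1)>W(y_2)$. The group $\Sigma-\Sigma$ is either dense in $\mathbb R$ or equal to $h\mathbb Z$ for some $h>0$.

In the first case, $y_1-s_1$ and $y_2-s_2$ can be made arbitrarily close with $s_1,s_2\in\Sigma$. Then (12) contradicts uniform continuity.

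In the second case, $\mu=\sum_{i\ge1}\mu_i\delta_{ih}$, and $nh\in\Sigma$ for all large $n$. The numbers $a_n:=\nu((y_1-nh,y_2-nh])$, $n\in\mathbb Z$, are bounded. By (10) and (12), for large $n$,

$$
W(y_2)-W(y_1)=\sum_{i\ge1}\mu_i\,(a_{n-i}-a_n).
$$

Average this over $N$ consecutive values of $n$. The right side becomes $O(N^{-1}\sum_ii\mu_i)$, which tends to zero. This contradicts $W(y_1)>W(y_2)$. ∎

**Theorem 3.2 (The exact region of strong convergence).** *Let Asm. 1 hold, let $f$ be strictly concave on $[0,1]$, and let $q$ be the limit in Thm. 3.1. Put*

$$
P:=\{(t,x)\in\Omega_T:\ v(x)f(q(t,x))>m\,v_*(x)\}.
$$

*Then $W_\varepsilon\to q$ in $L^1(K\setminus P)$ for every bounded measurable $K\subset\Omega_T$. No subsequence converges strongly on a subset of $P$ of positive measure. In particular, if $v=v_*$ a.e., then $W_\varepsilon\to q$ in $L^1_{\rm loc}([0,T]\times\mathbb R)$.*

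*Proof.* Fix $N\in\mathbb N$ and set

$$
\omega_\varepsilon(t,x):=\max\{W_\varepsilon(t,y_1)-W_\varepsilon(t,y_2):\ x\le y_1\le y_2\le x+\varepsilon N\}.
$$

By Lem. 3.4 and Fubini's theorem, every sequence $\varepsilon\to0$ has a subsequence along which, for a.e. $(t,x)$, the functions $\mathcal D_\varepsilon(t,x+\varepsilon\,\cdot)$ tend to zero in $L^1_{\rm loc}(\mathbb R)$. By (5), Lem. 3.5 applies to $q_\varepsilon(t,x+\varepsilon\,\cdot)$ and to each of its subsequences. Hence $\omega_\varepsilon(t,x)\to0$. It follows that $\omega_\varepsilon\to0$ in $L^1_{\rm loc}$.

The oscillation $O_\varepsilon(t,x)$ of $W_\varepsilon(t,\cdot)$ over $[x,x+\varepsilon N]$ satisfies

$$
0\le O_\varepsilon(t,x)\le W_\varepsilon(t,x+\varepsilon N)-W_\varepsilon(t,x)+2\omega_\varepsilon(t,x).
$$

The difference on the right has integral at most $\varepsilon N$ over any bounded $x$-interval. So $O_\varepsilon\to0$ in $L^1_{\rm loc}$. By (5) and (6),

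$$
\begin{aligned}
\big|\mathcal W_\varepsilon[J_\varepsilon/v]-f(W_\varepsilon)\big|&\le\int_0^\infty\gamma(s)\,q_\varepsilon(t,x+\varepsilon s)\,\big|V(W_\varepsilon(t,x+\varepsilon s))-V(W_\varepsilon(t,x))\big|\,ds\\
&\le L\,O_\varepsilon+2C_\gamma V(0)\sum_{n\ge N}\gamma(n).
\end{aligned}
$$

Let $\varepsilon\to0$ and then $N\to\infty$. With Thm. 3.1 we obtain

$$
W_\varepsilon\overset*\rightharpoonup q,\qquad f(W_\varepsilon)\overset*\rightharpoonup F(x,q)/v .
$$

So every Young measure generated by a subsequence of $W_\varepsilon$ has barycentre $q$, and the integral of $f$ against it is $F(x,q)/v$. By strict concavity, it is a Dirac mass exactly where $F(x,q)=vf(q)$, that is, outside $P$. ∎

In Example 1, the set $P$ contains $(0,1)\times E$. There the nonlocal term develops persistent oscillations from a locally constant initial datum.

### 3.4 Necessity of a unimodal flux

If $f$ has a second, lower hump, the limit can depend on the value of $v$ at a distance of order $\varepsilon$ from a single point.

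**Theorem 3.3 (Characterization of the fluxes that admit a limit).** *Let $V$ and $\gamma$ be as in Asm. 1, and suppose that $f$ has a unique maximum point $\theta$. The following are equivalent.*

1. *$f$ is unimodal.*
2. *For all $v$ and $q_0$ as in Asm. 1, $q_\varepsilon$ converges in $\mathcal D'(\Omega_T)$ as $\varepsilon\to0$.*
3. *For all $v$ and $q_0$ as in Asm. 1, $\hat q_\varepsilon$ converges in $\mathcal D'(\Omega_T)$ as $\varepsilon\to0$.*

*Proof.* By Thm. 3.1, statement 1 implies the other two. Suppose now that $f$ is not nonincreasing on $[\theta,1]$. Then there are $\theta<a<b<1$ with

$$
f(a)<f(b)=\max_{[a,1]}f<m .
$$

**The data.** Put

$$
v_1:=\frac{f(b)}m<1,\qquad v_2:=\frac{f(b)}{\min_{[\theta,b]}f}>1,\qquad j^+:=f(b),\qquad j^-:=\max\{f(a),\,v_1f(b)\}<j^+ .
$$

For $n\ge1$ let $r_n:=1/n!$ and $I_n:=(-r_n,-r_{n+1})$. Define $v:=v_1$ on $I_n$ for odd $n$, $v:=v_2$ on $I_n$ for even $n$, and $v:=1$ elsewhere. Let $q_0:=p\,\mathbf 1_{(-1,1)}$ with $p\in(a,b)$. Finally, set

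$$
\varepsilon_n:=\sqrt{r_nr_{n+1}},\qquad B_n:=[-r_{n+1},0].
$$

Then $\varepsilon_n/|I_n|\to0$ and $|B_n|/\varepsilon_n\to0$.

**Two slow approximations on $(-1,1)$.** In both cases below, $w_n$ is continuous, affine on $I_n$, and constant on either side of $I_n$.

- For even $n$, let $w_n=\theta$ on the left and $w_n=b$ on the right. Then $vf(w_n)\ge j^+$ a.e. outside $B_n$. The pair $(w_n,B_n)$ is a slow approximation of the slope of $\psi^+(x):=\theta\min\{x,0\}+b\max\{x,0\}$.
- For odd $n$, let $w_n=1$ on the left and $w_n=a$ on the right. Then $vf(w_n)\le j^-$ a.e. outside $B_n$. The pair $(w_n,B_n)$ is a slow approximation of the slope of $\psi^-(x):=\min\{x,0\}+a\max\{x,0\}$.

**Two different limits.** Let $u^+$ and $u^-$ be limits of $u_{\varepsilon_n}$, or of $\hat u_{\varepsilon_n}$, along subsequences of even and of odd $n$, respectively. On $[-1,1]$, the function $u_0-\psi^+$ has a strict maximum at $0$, and $u_0-\psi^-$ has a strict minimum there. Since $u^\pm$ are Lipschitz, there is $\tau\in(0,T)$ such that

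$$
\pm\big(u^\pm-\psi^\pm+j^\pm t-u_0(0)\big)\le0
$$

on the bottom and the sides of $[0,\tau)\times[-1,1]$. By Prop. 3.2, the left side minus $\eta/(\tau-t)$ has no interior local maximum for any $\eta>0$. So the inequality holds in the whole rectangle. For $0<t<\tau$ this gives

$$
u^+(t,0)\le u_0(0)-j^+t<u_0(0)-j^-t\le u^-(t,0).
$$

Both limits vanish for $x\le-1$ by Lem. 3.2. Hence $\partial_xu^+\ne\partial_xu^-$, and statements 2 and 3 fail.

If instead $f$ is not nondecreasing on $[0,\theta]$, choose $0<b<a<\theta$ with $f(a)<f(b)=\max_{[0,a]}f$, and take $p\in(b,a)$. Define $v_2$ with the minimum over $[b,\theta]$. Replace the value $1$ by $0$ in the odd profiles, and reflect $v$, $w_n$ and $B_n$ in $x=0$. The left and right slopes of $\psi^+$ are then $b$ and $\theta$, and those of $\psi^-$ are $a$ and $0$. The rest of the argument is unchanged. ∎

## 4 Conclusions and open problems

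For traffic models with a jam density and a unimodal flux, the singular limit exists for the whole class of discontinuous factors introduced in [14]. The nonlocal model selects the vanishing viscosity solution, whatever the monotone kernel. The local equation is (3), which reduces to the expected equation (2) when $v$ has a lower semicontinuous representative. Without unimodality the limit may fail to exist, even if the jumps of $v$ accumulate at only one point.

Several questions remain open: **1)** the limit for non-unimodal $f$ and $v$ of bounded variation, including its possible dependence on the kernel; **2)** rates of convergence under quantitative assumptions on $v$; **3)** strong convergence for unimodal fluxes that are not concave; **4)** factors $v(t,x)$ that are rough in time as well, for which the regularization in the proof of Thm. 2.1 is not available.
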